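\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\U}{\mathcal{U}_{ad}}
\newcommand{\FC}{\mathcal{F}C_b^2}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tA}{\widetilde A}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Existence of optimal feedback controls on Hilbert spaces]
{Sharp conditions for the existence of optimal feedback controls for
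stochastic differential equations on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the optimal feedback problem of Barbu, R\"ockner and Zhang for a
nonlinear stochastic equation on a Hilbert space $H$, with Kolmogorov
operator $N$ in $L^2(H,\nu)$. We prove that every square integrable payoff
has an optimal feedback in every weak-star closed convex set of admissible
controls if and only if $D(N)$ is compactly embedded in $L^1(H,\nu)$. Under a
core condition on the linear part of the drift, this embedding is
automatically compact when the noise covariance has a bounded inverse. For
every other injective covariance we construct a symmetric Ornstein--Uhlenbeck
equation and a smooth payoff, depending on one coordinate, for which the full
admissible set contains no optimal feedback. The first-order necessary
condition is obtained without symmetry, closability or compactness.
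\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be an infinite dimensional separable real Hilbert space with norm
$|\cdot|$ and inner product $\la\cdot,\cdot\ra$. This paper deals with the
controlled equation
\begin{equation}\label{sde}
 dX=(\tA X+F(X))\,dt+Q^{\frac12}Bu(X)\,dt+Q^{\frac12}dW,\qquad X(0)=x,
\end{equation}
in the setting of Barbu, R\"ockner and Zhang \cite{BRZ}. Thus $\tA\le0$ is
self-adjoint, $F:D(F)\subseteq H\to H$ is measurable and $W$ is a cylindrical
Wiener process. The covariance $Q\ge0$ is bounded, and $Qe_i=q_ie_i$ for an
orthonormal basis $\{e_i\}\subseteq D(\tA)$, with at most finitely many $q_i$
equal to zero. We are given an infinitesimally invariant probability measure
$\nu$ of the uncontrolled equation, a bounded linear operator $B$ on
$L^\infty(H;H,\nu)$, and numbers $T,\rho>0$. The admissible feedbacks are
\[
 \U=\{u\in L^\infty(H;H,\nu):\ |u|\le\rho\ \ \nu\text{-a.e.}\}.
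\]
For a payoff $g\in L^2(H,\nu)$ the problem is
\[
 {\rm Min}\Big\{\int_0^T\!\!\int_H\E_{\mathbb P_x}g(X^u(t))\,\nu(dx)\,dt;\
 u\in\U\Big\},\tag{$P$}
\]
where $X^u$ is the martingale solution of \eqref{sde}. If $N$ is the Kolmogorov
operator of the uncontrolled equation, the deterministic form of $(P)$ is
\[
 {\rm Min}\Big\{\int_0^T\!\!\int_H\vf\,d\nu\,dt;\ u\in\U,\
 \frac{d\vf}{dt}=N\vf+\la Bu,Q^{\frac12}D\vf\ra,\ \vf(0)=g\Big\}.\tag{$P^*$}
\]

The main theorem of \cite{BRZ} gives a solution of $(P^*)$ for $g\in D(N)$. Besides
a basic hypothesis (H1), which makes $N$ a generator, it assumes that either
$Q^{\frac12}B$ or the embedding $W^{1,2}(H,\nu)\subset L^2(H,\nu)$ is compact.
General payoffs and the first-order condition are treated there when $N$ is
symmetric and the gradient is closable.

The feedback does not depend on time although the horizon is finite, so the
problem is not solved by dynamic programming. For that method in spaces
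$L^2(H,\nu)$ see Goldys and Gozzi \cite{GG} and, for a discounted problem, Gautam
and Mohan \cite{GM}. For nondegenerate diffusions in $\R^d$, continuity of costs
under weak-star convergence of feedbacks goes back to Borkar \cite{Bo}; see also
Pradhan and Y\"uksel \cite{PY}. Related problems in $\R^d$ are studied through
Fokker--Planck equations in \cite{An,AD}. For $(P^*)$ in infinite dimensions we know
of no existence theorem more general than that of \cite{BRZ}.

Here we determine how much compactness is needed. We first show that existence
for all $g\in L^2(H,\nu)$ and all weak-star closed convex sets of controls is
\emph{equivalent} to compactness of the embedding $D(N)\subset L^1(H,\nu)$. Neither
symmetry nor closability plays a role.

This leaves the question whether, for $B=Id$ and the full set $\U$, (H1) alone is
enough. For injective $Q$, and under the core condition (H0) below, we answer
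it completely: (H1) is enough if and only if $Q^{-1}$ is bounded. In the
counterexample the payoff depends on the first coordinate only. A feedback can
nevertheless gain by pushing the other coordinates, since their displacement
tells it how much time has elapsed. We arrange that the relaxation rates of
these coordinates are dense in an open half-line and that no choice of rates
in this half-line is the best one. The last step combines a scaling identity
in the spirit of Derrick \cite{De} with a selection of the parameter that
resembles Struwe's monotonicity trick \cite{St}.

As applications we obtain optimal feedbacks with $B=Id$ and arbitrary
$g\in L^2(H,\nu)$ in each of the three classes of equations considered in \cite{BRZ}.
For porous media equations this requires a lower bound on the noise.

\medskip
{\bf Notation.} We write $L^p=L^p(H,\nu)$ and $\LL^p=L^p(H;H,\nu)$, with norms
$\|\cdot\|_p$, and $(\cdot,\cdot)$ for the inner product of $L^2$. We put $x_i=\la x,e_i\ra$.
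The space $\FC$ consists of the functions $\phi(x_1,\dots,x_n)$ with $n\ge1$ and
$\phi\in C_b^2(\R^n)$. Closed balls of $L^\infty$ and $\LL^\infty$ are compact and
metrizable in the weak-star topology. Statements of \cite{BRZ} are numbered as in
its arXiv version.

\section{Formulation of the main results}\label{Sec-Main}

For $\vf\in\FC$ let
\[
 N_0\vf(x)=\tfrac12{\rm Tr}[QD^2\vf(x)]+\la x,\tA D\vf(x)\ra+\la F(x),D\vf(x)\ra .
\]
The hypotheses of \cite{BRZ} are the following.
\begin{enumerate}
\item[(H1)] $\nu(D(F))=1$ and $\int(|x|^2+|F(x)|^2)\,d\nu<\infty$; $\int N_0\vf\,d\nu=0$ for all
 $\vf\in\FC$; and $(1-N_0)\FC$ is dense in $L^2$.
\item[(H2)] If $u_n\to u$ weak-star in $\U$, then $Q^{\frac12}Bu_n\to Q^{\frac12}Bu$ in $\LL^2$.
\item[(H3)] $Q^{\frac12}D$ is closable from $L^2$ to $\LL^2$, and the domain $W^{1,2}(H,\nu)$
 of its closure is compactly embedded in $L^2$.
\end{enumerate}

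Assume (H1). Let $N$ be the closure of $N_0$ in $L^2$, and give $D(N)$ the graph
norm. We use two facts from \cite[Theorem 2.4]{BRZ}. First, $Q^{\frac12}D$ extends to a
bounded operator $\nabla:D(N)\to\LL^2$, and
\begin{equation}\label{ibp}
 \|\nabla\vf\|_2^2=-2(N\vf,\vf),\qquad\vf\in D(N).
\end{equation}
Second, for $b\in\LL^\infty$ the operator $N^b=N+\la b,\nabla\cdot\ra$ with domain $D(N)$
generates a $C_0$-semigroup $P^b_t$ on $L^2$. We set $P_t=P_t^0$, $R=(1-N)^{-1}$ and
\[
 \Phi_g(b)=\int_0^T\!\!\int_HP^b_tg\,d\nu\,dt,\qquad g\in L^2 .
\]
Problem $(P^*)$ is to minimize $\Phi_g(Bu)$ over $\U$. Our compactness condition is
\begin{enumerate}
\item[(K)] The embedding of $D(N)$ into $L^1$ is compact.
\end{enumerate}

\begin{theorem}[Optimal control of Kolmogorov equations]\label{Thm-K}
Assume {\rm(H1)} and fix $T,\rho>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] Condition {\rm(K)} holds.
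\item[(ii)] For every $g\in L^2$, $\Phi_g$ is weak-star continuous on bounded subsets
 of $\LL^\infty$.
\item[(iii)] For every $g\in L^2$, $\Phi_g$ attains its minimum on every nonempty convex
 weak-star closed set $\K\subseteq\U$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor-B}
Assume {\rm(H1)}. Suppose that {\rm(K)} holds and $B$ is weak-star continuous on $\U$
(for instance $B=Id$), or that {\rm(H2)} holds. Then $(P^*)$ has a solution for every
$g\in L^2$.
\end{corollary}

\begin{remark}
By \eqref{ibp}, (H3) implies (K). So Corollary \ref{Cor-B} extends Theorems 2.5 and 2.7
of \cite{BRZ}. The weak-star continuity of $B$ is not listed in those statements, but
it is used in their proofs and cannot simply be dropped. Indeed, take $Q=Id$,
$\tA e_i=-i^2e_i$, $F=0$, $g=x_1$ and $Bu=\Lambda(u)e_1$, where $\Lambda\in(\LL^\infty)^*$ does not
attain its norm. Then (H3) holds, and $\Phi_g(Bu)$ is a positive multiple of $\Lambda(u)$.
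\end{remark}

For nondegenerate noise, (K) follows from (H1). Since $N_0$ involves $\tA$ only
through the vectors $\tA e_i$, we require that these determine $\tA$:
\begin{enumerate}
\item[(H0)] The linear span of $\{e_i\}$ is a core for $\tA$.
\end{enumerate}
This holds whenever the $e_i$ are eigenvectors of $\tA$.

\begin{theorem}[Nondegenerate case]\label{Thm-nondeg}
Assume {\rm(H0)} and {\rm(H1)}. If $Q^{-1}$ is bounded, then {\rm(K)} holds. The same is true
if $Q$ is injective and, for some $\theta\in[0,\frac12)$, the operators $Q^{-\frac12}e^{t\tA}$ are
bounded with
\begin{equation}\label{smooth}
 \|Q^{-\frac12}e^{t\tA}\|\le Ct^{-\theta},\qquad0<t\le1 .
\end{equation}
\end{theorem}

\begin{remark}
Condition (K) is strictly weaker than (H3). Let $Q=Id$, $\tA e_i=-i^2e_i$ and
$F(x)=(x_1-\tanh x_1)e_1$. The invariant measure is a product whose first factor
has density $\frac12\cosh^{-2}x_1$, and Theorem \ref{Thm-nondeg} applies. For
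$0\ne\chi\in C_c^\infty(0,1)$ the functions $e^n\chi(x_1-n)$ are bounded in $W^{1,2}(H,\nu)$,
but have no subsequence converging in $L^2$.
\end{remark}

In general, (H1) does not imply existence, even for $B=Id$.

\begin{theorem}[Nonexistence: symmetric case]\label{Thm-counter}
For all $T,\rho>0$ there are $g_0\in C_c^\infty(\R)$ and $a_*>0$ with the following property.
Let $Q$ be injective, $F=0$ and $\tA e_i=-a_ie_i$, where
\begin{equation}\label{rates}
 a_1=\tfrac12,\qquad\{a_i:i\ge2\}\text{ is a dense subset of }(a_*,\infty),\qquad
 \sum_i\frac{q_i}{a_i}<\infty .
\end{equation}
Let $\nu$ be the centred Gaussian measure with covariance $-\frac12\tA^{-1}Q$. Then
{\rm(H0)} and {\rm(H1)} hold, $N$ is self-adjoint and $Q^{\frac12}D$ is closable, but $(P^*)$ with
$B=Id$ and $g(x)=g_0(x_1/\sqrt{q_1})$ has no solution.
\end{theorem}

Suppose that $Q$ is injective and $\inf q_i=0$. Choose an infinite set $S$ of indices
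$i\ge2$ with $\sum_{i\in S}q_i<\infty$, let $(a_i)_{i\in S}$ be dense in $(a_*,\infty)$, and put
$a_i=a_*+2^i$ for the other $i\ge2$. Then \eqref{rates} holds. Together with Theorem
\ref{Thm-nondeg} and Corollary \ref{Cor-B}, this proves the following dichotomy.

\begin{corollary}\label{Cor-dich}
Let $Q$ be injective, $B=Id$ and $T,\rho>0$. Problem $(P^*)$ has a solution for all
$(\tA,F,\nu)$ satisfying {\rm(H0)} and {\rm(H1)} and all $g\in L^2$ if and only if $Q^{-1}$ is
bounded.
\end{corollary}

Theorem \ref{Thm-K} allows $Q$ to have a kernel, while Corollary \ref{Cor-dich} does not. Also,
we do not claim that (K) is necessary for an individual equation when only
the set $\K=\U$ is considered.

The first-order condition needs nothing beyond (H1).

\begin{theorem}[Necessary condition of optimality]\label{Thm-first}
Assume {\rm(H1)}, let $g\in L^2$, and let $u_*$ solve $(P^*)$. Put
\[
 \Psi_*(t)=\int_0^tP_s^{Bu_*}g\,ds,\qquad m_*(t)=(P_t^{Bu_*})^*1,\qquad
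 \xi_*=\int_0^Tm_*(T-t)\nabla\Psi_*(t)\,dt\in\LL^1 .
\]
Then
\begin{equation}\label{first}
 \int_H\la B(u-u_*),\xi_*\ra\,d\nu\ge0,\qquad u\in\U .
\end{equation}
If $B=Id$, then $u_*=-\rho\,\xi_*/|\xi_*|$ a.e.\ on $\{\xi_*\ne0\}$.
\end{theorem}

In the symmetric case, an integration by parts in time turns \eqref{first} into
the condition of \cite[Theorem 2.8]{BRZ}, with adjoint state $\int_0^{T-t}m_*(s)\,ds$.

To return to $(P)$ we assume, as in \cite{BRZ},
\begin{enumerate}
\item[(H1)$'$] For $u=0$, the $\nu$-martingale problem for \eqref{sde} is well posed in the
 sense of \cite[Definition 2.9]{BRZ}.
\end{enumerate}

\begin{theorem}[Optimal control of stochastic equations]\label{Thm-SDE}
Under {\rm(H1)} and {\rm(H1)$'$}, Corollary \ref{Cor-B} and Theorem \ref{Thm-first} hold for Problem
$(P)$. In the situation of Theorem \ref{Thm-counter}, {\rm(H1)$'$} holds and $(P)$ has no
solution.
\end{theorem}

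Section \ref{Sec-KE} contains the proofs for Kolmogorov equations. In Section \ref{Sec-SDE}
we prove Theorem \ref{Thm-SDE} and a coupling estimate which gives (K) for smoother
noise. Section \ref{Sec-App} treats the applications.

\section{Optimal control of Kolmogorov equations}\label{Sec-KE}

\subsection{General case}\label{Sub-gen}
We assume (H1) and consider drifts with $\|b\|_\infty\le M$. Put
\[
 J_t=\int_0^t(t-s)P_s\,ds .
\]

\begin{lemma}\label{Lem-basic}
\begin{enumerate}
\item[(i)] $P^b_t$ preserves positivity. The operators $P_t$ and $R$ are contractions for
 $\|\cdot\|_1$ and $\|\cdot\|_\infty$.
\item[(ii)] $\|\nabla\vf\|_1^2\le\pi\|N\vf\|_1(1+\|\vf\|_2^2)$ for $\vf\in D(N)$.
\item[(iii)] If $\vf\in D(N)\cap L^\infty$ and $\chi\in\FC$, then $\chi\vf\in D(N)$ and
\[
 N(\chi\vf)=\chi N\vf+\vf N\chi+\la\nabla\chi,\nabla\vf\ra,\qquad
 \nabla(\chi\vf)=\chi\nabla\vf+\vf\nabla\chi .
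\]
\item[(iv)] $J_T:L^2\to D(N)$ is an isomorphism, and $\|NJ_Tf\|_1\le2T\|f\|_1$.
\item[(v)] If $\{Rf:\|f\|_\infty\le1\}$ is relatively compact in $L^1$, then {\rm(K)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\in C^2(\R)$ with $\eta''$ bounded. For $\vf\in\FC$ the equality $\int N_0\eta(\vf)\,d\nu=0$
reads
\begin{equation}\label{eta}
 \int\eta'(\vf)N\vf\,d\nu=-\frac12\int\eta''(\vf)|\nabla\vf|^2d\nu,
\end{equation}
and this extends to $D(N)$ by density.

(i) Let $\eta=0$ on $[0,\infty)$ and $\eta''(s)=\min(|s|,1)$ for $s<0$. Then
$(\eta')^2\le2\eta\eta''$. For $f\in D(N)$ and $\vf=P_t^bf$, \eqref{eta} gives
\[
 \frac d{dt}\int\eta(\vf)\,d\nu
 \le\int\big(M|\eta'(\vf)||\nabla\vf|-\tfrac12\eta''(\vf)|\nabla\vf|^2\big)d\nu
 \le M^2\int\eta(\vf)\,d\nu .
\]
By density, $\int\eta(P_t^bf)\,d\nu\le e^{M^2t}\int\eta(f)\,d\nu$ for all $f\in L^2$. This proves
positivity. The rest follows from $P_t1=1$ and $\int P_tf\,d\nu=\int f\,d\nu$.

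(ii) With $\eta'=\arctan$, \eqref{eta} gives $\int(1+\vf^2)^{-1}|\nabla\vf|^2d\nu\le\pi\|N\vf\|_1$. Now use
the Cauchy--Schwarz inequality.

(iii) Take $\vf_n\in\FC$ with $\vf_n\to\vf$ in $D(N)$. Then $(1-N)(\chi\vf_n)$ converges in $L^1$ to
$f=\chi\vf-\chi N\vf-\vf N\chi-\la\nabla\chi,\nabla\vf\ra$, and $f\in L^2$. By (i), $\chi\vf=Rf$, which is the
first formula. By (ii), $\nabla(\chi\vf_n)\to\nabla(\chi\vf)$ in $\LL^1$, which gives the second.

(iv) We have $NJ_T=\int_0^TP_s\,ds-T$. This gives the bound and the identity
\begin{equation}\label{JT}
 (T^{-1}-N)J_T=T-\int_0^T\frac sT\,P_s\,ds .
\end{equation}
The integral has norm at most $T/2$, so the right-hand side is invertible on $L^2$.

(v) If $\|f\|_2\le1$ and $L>0$, then
\begin{equation}\label{trunc}
 f=f\one_{\{|f|\le L\}}+f^L,\qquad\|f^L\|_1\le1/L,\qquad\|f^L\|_2\le1 .
\end{equation}
By (i), $\{Rf:\|f\|_2\le1\}$ is therefore totally bounded in $L^1$.
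\end{proof}

A \emph{strict solution} of $w'=N^bw+f$ is a solution in
$C^1([0,T];L^2)\cap C([0,T];D(N))$. By \eqref{ibp} it satisfies
\[
 \frac d{dt}\|w\|_2^2+\frac12\|\nabla w\|_2^2\le2M^2\|w\|_2^2+2(f,w).
\]
Hence $\|P_t^b\|\le e^{M^2t}$. If $w(0)=0$, then for $t\le T$,
\begin{equation}\label{energy}
 \sup_{s\le t}\|w(s)\|_2^2+\int_0^t\|\nabla w\|_2^2\,ds
 \le C\int_0^t|(f,w)|\,ds\le C'\Big(\int_0^t\|f\|_2\,ds\Big)^2,
\end{equation}
where $C$ and $C'$ depend only on $M$ and $T$.

We work with the integrated state $\Psi^b(t)=\int_0^tP_s^bg\,ds$. For every $g\in L^2$ it is
a strict solution of $\Psi'=N^b\Psi+g$, $\Psi(0)=0$. Moreover $N^b\Psi^b(t)=P_t^bg-g$, while
\eqref{ibp} gives $\|N\vf\|_2\le2\|N^b\vf\|_2+2M^2\|\vf\|_2$. Thus
\begin{equation}\label{graph}
 \sup_{t\le T}\|\Psi^b(t)\|_{D(N)}\le C\|g\|_2 .
\end{equation}
Finally, $\Phi_g(b)=\int\Psi^b(T)\,d\nu$ and
\begin{equation}\label{mean}
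 \int\Psi^b(t)\,d\nu=t\int g\,d\nu+\int_0^t\!\!\int\la b,\nabla\Psi^b\ra\,d\nu\,ds .
\end{equation}

\begin{lemma}\label{Lem-cont}
Let $\|b_n\|_\infty,\|b\|_\infty\le M$. Assume one of the following:
\begin{enumerate}
\item[(a)] $Q^{\frac12}b_n\to Q^{\frac12}b$ in $\LL^2$;
\item[(b)] {\rm(K)} holds and $b_n\to b$ weak-star.
\end{enumerate}
Then $\Phi_g(b_n)\to\Phi_g(b)$, and $\nabla\Psi^{b_n}\to\nabla\Psi^b$ in $L^2(0,T;\LL^2)$.
\end{lemma}

\begin{proof}
The difference $w_n=\Psi^{b_n}-\Psi^b$ solves $w_n'=N^{b_n}w_n+f_n$, where
$f_n=\la b_n-b,\nabla\Psi^b\ra$. By \eqref{energy}, \eqref{graph} and dominated convergence, it suffices to
show that $(f_n(t),w_n(t))\to0$ for each $t$.

In case (a), $\la b_n-b,\nabla\psi\ra\to0$ in $L^2$ for $\psi\in\FC$, and by density for $\psi\in D(N)$.
So $f_n(t)\to0$ in $L^2$.

In case (b), $\{w_n(t)\}$ is bounded in $L^2$ and relatively compact in $L^1$.
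Approximating $\nabla\Psi^b(t)$ in $\LL^2$ by bounded fields, we see that
$\{w_n(t)\nabla\Psi^b(t)\}$ is relatively compact in $\LL^1$. The claim follows because
$b_n-b$ tends to zero uniformly on compact subsets of $\LL^1$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{Cor-B}]
By Lemma \ref{Lem-cont}, $u\mapsto\Phi_g(Bu)$ is weak-star continuous on the weak-star compact
set $\U$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm-first}]
Let $b=Bu_*$, $v=B(u-u_*)$ and $\lambda\in(0,1)$. Then $w=\Psi^{b+\lambda v}-\Psi^b$ solves
$w'=N^bw+\lambda\la v,\nabla\Psi^{b+\lambda v}\ra$. By Duhamel's formula,
\[
 0\le\frac{\Phi_g(b+\lambda v)-\Phi_g(b)}\lambda
 =\int_0^T\big(\la v,\nabla\Psi^{b+\lambda v}(t)\ra,m_*(T-t)\big)\,dt .
\]
Letting $\lambda\to0$ and using Lemma \ref{Lem-cont}(a), we obtain \eqref{first}. For the last
assertion take $u=-\rho\,\xi_*/|\xi_*|$ on $\{\xi_*\ne0\}$ and $u=0$ elsewhere.
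\end{proof}

For the necessity of (K) we expand $\Phi_g$ at $b=0$. If $w$ is a strict solution of
$w'=Nw+f$, $w(0)=0$, put $\G f=\nabla w$. Such a solution exists for all
$f\in C^1([0,T];L^2)$. By \eqref{energy}, $\G$ extends to a bounded operator from $L^2(0,T;L^2)$
to $L^2(0,T;\LL^2)$. For $f$ independent of time, $\int_0^T\G f\,dt=\nabla J_Tf$.

The field $Z=\nabla\Psi^b$ satisfies $Z=\G g+\G\la b,Z\ra$. For small $\|b\|_\infty$ we solve this
equation by a Neumann series and insert the result in \eqref{mean}. This gives
\begin{equation}\label{expand}
 \Phi_g(b)=\Phi_g(0)+\ell_g(b)+\Gamma_g(b,b)+\Theta_g(b),
\end{equation}
where
\[
 \ell_g(b)=\int\la b,\nabla J_Tg\ra\,d\nu,\qquad
 \Gamma_g(b,c)=\int_0^T\!\!\int\big\la b,\G\la c,\G g\ra\big\ra\,d\nu\,dt .
\]
The remainder satisfies $\Theta_g(0)=0$ and, for small $r$,
\begin{equation}\label{rem}
 |\Theta_g(b)-\Theta_g(c)|\le C_gr^2\|b-c\|_\infty,\qquad\|b\|_\infty,\|c\|_\infty\le r .
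\end{equation}
The functional $\ell_g$ is weak-star continuous. So is $\Gamma_g$ in each variable
separately, since it is then the integral against an element of $\LL^1$.

\begin{proposition}\label{Prop-quad}
Suppose that $\Gamma_g(b_n,b_n)\to0$ for every $g\in L^2$ and every weak-star null sequence
$(b_n)$ in $\LL^\infty$. Then {\rm(K)} holds.
\end{proposition}

\begin{proof}
By polarization,
\begin{equation}\label{polar}
 \Gamma_g(b_n,c_n)+\Gamma_g(c_n,b_n)\to0
\end{equation}
for all weak-star null sequences $(b_n)$ and $(c_n)$.

\emph{Step 1. If $f_n\to0$ weak-star in $L^\infty$, then $\nabla J_Tf_n\to0$ in $\LL^1$.}
Fix $j$ with $q_j>0$ and a weak-star null sequence $(b_n)$ with $\la b_n,e_j\ra=0$. Let $k\ge1$,
and let $\chi$ be $\cos(kx_j)$ or $\sin(kx_j)$. There is $\psi\in\FC$ with $\nabla\psi=\chi e_j$ and
$\|\psi\|_\infty\le(k\sqrt{q_j})^{-1}$. For $g=-N\psi$ we have
\[
 \G g(t)=\chi e_j-\nabla P_t\psi,\qquad
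 \int_0^T\|\nabla P_t\psi\|_2^2\,dt\le\|\psi\|_2^2\le\frac1{k^2q_j} .
\]
Take $c_n=f_n\chi e_j$. Then, uniformly in $n$,
\[
 \Gamma_g(b_n,c_n)=\int\la b_n,\nabla J_T(f_n\chi^2)\ra\,d\nu+O(1/k),\qquad
 \Gamma_g(c_n,b_n)=O(1/k).
\]
Add \eqref{polar} for the two choices of $\chi$, and then let $k\to\infty$. We get
\[
 \int\la b_n,\nabla J_Tf_n\ra\,d\nu\to0 .
\]
This remains true for every bounded sequence $(b_n)$ orthogonal to $e_j$. Indeed, along
a subsequence we may subtract its weak-star limit, because $\nabla J_Tf_n\to0$ weakly in
$\LL^2$. By duality, the component of $\nabla J_Tf_n$ orthogonal to $e_j$ tends to zero in $\LL^1$.
Using two different indices $j$ completes the step.

\emph{Step 2. The operator $\nabla:D(N)\to\LL^1$ is compact.}
By Step 1, $\nabla J_T$ maps closed balls of $L^\infty$ to compact subsets of $\LL^1$. For $f^L$ as in
\eqref{trunc}, Lemma \ref{Lem-basic}(ii) and (iv) give $\|\nabla J_Tf^L\|_1^2\le C/L$. Hence
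$\nabla J_T:L^2\to\LL^1$ is compact. The claim follows since $J_T$ is an isomorphism onto $D(N)$.

\emph{Step 3.} Let $\vf$ range over $\{Rf:\|f\|_\infty\le1\}$, and let $\chi$ be $\sin x_j$ or $\cos x_j$,
where $q_j>0$. We have $|\vf|\le1$. By Lemma \ref{Lem-basic}(iii), both $\vf$ and $\chi\vf$ stay bounded in
$D(N)$. By Step 2, the fields $\vf\nabla\chi=\nabla(\chi\vf)-\chi\nabla\vf$ form a relatively compact subset of
$\LL^1$. Thus $\vf\cos x_j$ and $\vf\sin x_j$, and therefore $\vf$, range over relatively compact
subsets of $L^1$. Now apply Lemma \ref{Lem-basic}(v).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm-K}]
Lemma \ref{Lem-cont}(b) gives (i)$\Rightarrow$(ii), and compactness gives (ii)$\Rightarrow$(iii).

Suppose that (K) fails. By Proposition \ref{Prop-quad}, after changing the sign of $g$ if
necessary, there are $g\in L^2$, $\kappa>0$ and a weak-star null sequence $(b_n)$ with
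$\|b_n\|_\infty\le1$ and $\Gamma_g(b_n,b_n)\to-\kappa$. Fix $r\in(0,\rho]$ so small that \eqref{rem} holds and
$C_gr\le\kappa/32$. By separate continuity we can pass to a subsequence such that
\[
 |\ell_g(b_n)|\le\frac{\kappa r}{64},\qquad
 |\Gamma_g(b_n,b_m)+\kappa\delta_{nm}|\le\frac\kappa{128}\qquad\text{for all }n,m .
\]
By \eqref{expand}, for $t\in\ell^1$ with $\|t\|_{\ell^1}\le r$ we then have
\begin{equation}\label{model}
 \Phi_g\Big(\sum_nt_nb_n\Big)=\Phi_g(0)-\kappa\sum_nt_n^2+E(t),
\end{equation}
where $E(0)=0$ and $E$ has Lipschitz constant at most $\kappa r/16$.

In particular, $\Phi_g(sb_n)-\Phi_g(0)$ is at least $-\frac58\kappa r^2$ for $s=\frac34r$, and at most
$-\frac{15}{16}\kappa r^2$ for $s=r$. Choose $r_n\in[\frac34r,r]$ such that
\[
 \Phi_g(r_nb_n)=\Phi_g(0)-\Big(\frac78-\frac1{8n}\Big)\kappa r^2,
\]
and define
\[
 \K=\Big\{\sum_n\theta_nr_nb_n:\ \theta_n\ge0,\ \sum_n\theta_n\le1\Big\}\subseteq\U .
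\]
This set is convex. Since $(b_n)$ is weak-star null, the map $\theta\mapsto\sum\theta_nr_nb_n$ is the
adjoint of an operator from $\LL^1$ to $c_0$. So $\K$ is weak-star compact.

Let $b=\sum\theta_kr_kb_k\in\K$. Choose $n$ with $\theta_n$ maximal and put $\eta=1-\theta_n$. The
coefficient sequences of $b$ and $r_nb_n$ are at distance at most $2r\eta$ in $\ell^1$. Also
$\sum_{k\ne n}\theta_k^2\le\theta_n\eta$, so that
\[
 r_n^2-\sum_k\theta_k^2r_k^2\ge\eta\big((1+\theta_n)r_n^2-\theta_nr^2\big)\ge\frac{\eta r^2}8 .
\]
By \eqref{model}, $\Phi_g(b)\ge\Phi_g(r_nb_n)>\Phi_g(r_{n+1}b_{n+1})$. Hence $\Phi_g$ has no minimizer in $\K$,
and (iii) fails.
\end{proof}

\subsection{Nondegenerate case}
Let $\mathcal T$ be the set of functions $\phi(x_1,\dots,x_n)$, where $n\ge1$ and $\phi$ is a real
trigonometric polynomial, with arbitrary frequencies, such that $\sup|\phi|\le1$.

\begin{lemma}\label{Lem-equi}
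Assume {\rm(H1)}. Suppose that for each $\ve>0$ there is a family $\mathcal C$ of functions,
uniformly bounded and equicontinuous on a Borel set of full measure, such that
$\inf_{h\in\mathcal C}\|R(f-h)\|_1\le\ve$ for all $f\in\mathcal T$. Then {\rm(K)} holds.
\end{lemma}

\begin{proof}
By inner regularity of $\nu$ and the Arzel\`a--Ascoli theorem, each $\mathcal C$ is totally
bounded in $L^1$. Hence so is $R\mathcal T$. The set $\mathcal T$ is $L^1$-dense in the unit ball of
$L^\infty$: approximate by a compactly supported continuous function of finitely many
coordinates, periodize with a large period, and take Fej\'er means. Lemma
\ref{Lem-basic}(i) and (v) finish the proof.
\end{proof}

The next proof treats $N$ as a perturbation of an Ornstein--Uhlenbeck operator, as
is done for invariant measures in \cite{BDR}.

\begin{proof}[\bf Proof of Theorem \ref{Thm-nondeg}]
If $Q^{-1}$ is bounded, then \eqref{smooth} holds with $\theta=0$. So we assume \eqref{smooth}. Put
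$E_h(x)=e^{i\la h,x\ra}$. For every $h\in D(\tA)$, $E_h$ lies in the complexification of $D(N)$, and
\begin{equation}\label{expo}
 NE_h=\big(-\tfrac12\la Qh,h\ra+i\la x,\tA h\ra+i\la F(x),h\ra\big)E_h .
\end{equation}
Indeed, this holds on the span of $\{e_i\}$, and by (H1) the right-hand side is
continuous from $D(\tA)$ to $L^2$. This is the only place where (H0) is used.

For $f=\phi(x_1,\dots,x_n)\in\mathcal T$ and $0\le t\le1$ define
\[
 S_tf(x)=\E\,\phi\Big(\Big(\la e^{t\tA}x,e_k\ra
 +\int_0^t\la Q^{\frac12}e^{(t-s)\tA}e_k,dW(s)\ra\Big)_{k\le n}\Big).
\]
For $t>0$, replacing $x$ by $x+y$ has the same effect as replacing $dW$ by $dW+v\,ds$,
where $v(s)=t^{-1}Q^{-\frac12}e^{s\tA}y$. The Cameron--Martin formula and \eqref{smooth} give
\begin{equation}\label{grad}
 |S_tf|\le1,\qquad|\la DS_tf(x),y\ra|\le\|v\|_{L^2(0,t;H)}\le Ct^{-\frac12-\theta}|y| .
\end{equation}
The function $f$ is a finite linear combination of functions $E_h$, and
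\[
 S_tE_h=\exp\Big(-\frac12\int_0^t|Q^{\frac12}e^{s\tA}h|^2ds\Big)E_{e^{t\tA}h}.
\]
By \eqref{expo}, $t\mapsto S_tf$ is continuous in $D(N)$, and $\frac d{dt}S_tf=NS_tf-\la F,DS_tf\ra$ in $L^2$.
We integrate, apply $R$, and use $RN=R-1$ and \eqref{grad}. This yields
\[
 \|R(S_tf-f)\|_1\le2t+C\|F\|_1\,t^{\frac12-\theta},\qquad f\in\mathcal T .
\]
Lemma \ref{Lem-equi} applies with $\mathcal C=S_t\mathcal T$ and $t$ small.
\end{proof}

\subsection{Symmetric case: nonexistence}
Let $Q$ be injective, $F=0$ and $\tA e_i=-\frac12\sigma_i^2e_i$, where $\sigma_1=1$, $\sigma_i>0$ and
$\sum q_i\sigma_i^{-2}<\infty$. In the variables $z_i=\sigma_ix_i/\sqrt{q_i}$, the Gaussian invariant measure
becomes the standard Gaussian product measure $\mu$ on $\R^{\mathbb N}$, and
\[
 N=\frac12\sum_i\sigma_i^2(\partial_i^2-z_i\partial_i),\qquad\nabla\vf=\sum_i\sigma_i\partial_i\vf\,e_i .
\]
By a cut-off argument, the Hermite polynomials lie in the domain of the closure of
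$N_0$. They form a complete system of eigenfunctions. Hence (H1) holds, $N$ is
self-adjoint and $\nabla$ is closable.

The control problem now depends on $\sigma$ but not on $Q$. Every positive sequence
$\sigma$ with $\sigma_1=1$ arises from some $Q$, so Subsection \ref{Sub-gen} applies to all such
sequences. We write $\Phi_g^\sigma$ when the dependence on $\sigma$ matters, and $u_i=\la u,e_i\ra$.
If $g$ and $u$ involve only finitely many coordinates and components, then by
uniqueness $\Phi_g^\sigma(u)$ is the cost of the corresponding finite dimensional problem.
For $g=g(z_1)$, the number
\[
 I_\infty(g)=\inf\{\Phi_g(ve_1):\ v=v(z_1),\ |v|\le\rho\}
\]
is therefore independent of $\sigma$. We first show that a second coordinate can lower
the cost.

\begin{lemma}\label{Lem-clock}
There are $g_0\in C_c^\infty(\R)$, a sequence $\sigma$ with $\inf\sigma_i>0$, and $u\in\U$ such that
$\Phi_{g_0}^\sigma(u)<I_\infty(g_0)$, where $g_0$ is regarded as a function of $z_1$.
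\end{lemma}

\begin{proof}
We take $\sigma=(1,\beta,3,4,5,\dots)$, with $\beta>0$ chosen below. Then $N$ has compact
resolvent, so (K) holds. On functions of $z_1$, $P_t$ has the kernel $p_t(x,y)$, the
density in $y$ of the normal law with mean $e^{-t/2}x$ and variance $1-e^{-t}$. Thus
\begin{equation}\label{mehler}
 p_t(x,y)\le Ct^{-\frac12}\quad(t\le T),\qquad
 \partial_xp_t(x,y)=\frac{e^{-t/2}(y-e^{-t/2}x)}{1-e^{-t}}\,p_t(x,y).
\end{equation}

\emph{Step 1. Choice of an auxiliary payoff.}
Fix $h\in C_c^\infty(1,2)$ with $h\ge0$, $h\ne0$, and let $g=J_T^{-1}h$. Since $P_t$ is a contraction
of $C_b^1(\R)$, \eqref{JT} shows that $g\in C_b^1(\R)$. The function
\[
 \zeta(\tau,x)=\partial_xJ_{T-\tau}g(x)=\int_0^{T-\tau}(T-\tau-s)\,\partial_xP_sg(x)\,ds
\]
is continuous, is uniformly Lipschitz in $\tau$, and satisfies $\zeta(0,\cdot)=h'$. Hence
\begin{equation}\label{zeta}
 |\zeta(\tau,x)|\le C\tau,\qquad|x|\le1 .
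\end{equation}
Suppose that $\zeta(\cdot,0)=0$ on $[0,T]$. Differentiating twice gives $\partial_xP_tg(0)=0$ for
$0<t<T$, and by analyticity for all $t>0$. As $h=J_Tg$, it follows that $\partial_xP_th(0)=0$.
But $\partial_xP_th(0)>0$ by \eqref{mehler}. So $\zeta(\cdot,0)$ does not vanish identically. By
injectivity of the Laplace transform we can fix $\beta>0$ such that
\[
 c_\beta:=\int_0^Te^{-\beta^2\tau/2}p_\tau(0,0)\,\zeta(\tau,0)\,d\tau\ne0 .
\]

\emph{Step 2. Small controls supported in a thin strip.}
Since $N$ is self-adjoint, $\|\nabla P_\tau f\|_2\le\tau^{-\frac12}\|f\|_2$, and
$\G f(t)=\int_0^t\nabla P_\tau f(t-\tau)\,d\tau$. By Fubini's theorem,
\begin{equation}\label{Gamma}
 \Gamma_g(b,b)=\sum_i\int_0^T\!\!\int b_i\,\sigma_i\partial_iP_\tau\big(b_1\zeta(\tau,\cdot)\big)\,d\mu\,d\tau .
\end{equation}
Let $0<\delta<1$ and $D=(-\delta,\delta)$. By \eqref{mehler} and \eqref{zeta},
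\begin{equation}\label{cube}
 \int_0^T\!\!\int_D\!\int_D|\partial_xp_\tau(x,y)|\,|\zeta(\tau,y)|\,dy\,dx\,d\tau
 \le C\delta^3\int_0^T\tau^{-\frac12}d\tau .
\end{equation}
So $|\Gamma_g(ve_1,ve_1)|\le C\delta^3$ for all $v=v(z_1)$ with $|v|\le\one_D$. Now consider
\[
 b_*=2^{-\frac12}\one_D(z_1)\,\big((\sin z_2)e_1\pm e_2\big).
\]
For $b=b_*$ the term $i=1$ of \eqref{Gamma} is $O(\delta^3)$, again by \eqref{cube}. Since
$\int\partial_2P_\tau(\sin z_2)\,d\mu=e^{-\beta^2\tau/2}e^{-1/2}$, the term $i=2$ equals
\[
 \pm\frac{\beta}{2\sqrt{2\pi e}}\int_0^Te^{-\beta^2\tau/2}\int_D\!\int_D
 p_\tau(x,y)\zeta(\tau,y)e^{-x^2/2}\,dy\,dx\,d\tau
 =\pm\frac{2\beta c_\beta}{\sqrt{2\pi e}}\,\delta^2+o(\delta^2).
\]
Choose the sign that makes the leading term negative. For $\delta$ small,
$\Gamma_g(b_*,b_*)<\inf_{|v|\le\one_D}\Gamma_g(ve_1,ve_1)$. Fix such a $\delta$. The linear term $\ell_g$ vanishes on
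all these controls, since $h'=0$ on $D$. By \eqref{expand} and \eqref{rem}, we can fix $\ve\in(0,1)$ with
\begin{equation}\label{gap}
 \Phi_g(\ve\rho b_*)<\inf\{\Phi_g(ve_1):\ v=v(z_1),\ |v|\le\ve\rho\one_D\}.
\end{equation}

\emph{Step 3. Enforcing the constraint in \eqref{gap} through the payoff.}
Let $\eta(s)=\sin^4(\pi s)\one_{[0,1]}(s)$. Divide $\R$ into the cells $[j\delta/n,(j+1)\delta/n)$,
$j\in\mathbb Z$. On the $j$-th cell put
\[
 \psi_n(x)=n^{-\frac12}\,\eta\Big(\frac{nx/\delta-j}{l_j}\Big),\qquad
 l_j=\begin{cases}1-\ve,&-n\le j<n,\\ 1,&\text{otherwise.}\end{cases}
\]
Then $\psi_n\in C_b^2(\R)$. Let $s_n={\rm sign}\,\psi_n'$ and $Z_n=\{\psi_n'=0\}$. Averaging over each cell
shows that
\begin{equation}\label{osc}
 s_n\to0\ \text{ and }\ \one_{Z_n}\to\ve\one_D\ \text{ weak-star},\qquad
 \mu(0<|\psi_n'|\le L)\to0\ \text{ for each }L .
\end{equation}
Define $g_n=g-N\psi_n+\rho|\psi_n'|$. For $u\in\U$ we have $g_n=g-N^u\psi_n+f_{n,u}$, where
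\[
 f_{n,u}=\rho|\psi_n'|+u_1\psi_n'=|\psi_n'|\,|u_1+\rho s_n|\ge0 .
\]
Since $\int_0^TP_t^uN^u\psi_n\,dt=P_T^u\psi_n-\psi_n$, it follows that, uniformly in $u\in\U$,
\begin{equation}\label{penal}
 \Phi_{g_n}(u)=\Phi_g(u)+\Phi_{f_{n,u}}(u)+O(n^{-\frac12}).
\end{equation}

The controls $u^n=\rho\one_{Z_n}b_*-\rho s_ne_1$ are admissible, satisfy $f_{n,u^n}=0$, and converge
weak-star to $\ve\rho b_*$. By Lemma \ref{Lem-cont}(b), $\Phi_{g_n}(u^n)\to\Phi_g(\ve\rho b_*)$.

We claim that $\Phi_{g_n}(u^n)<I_\infty(g_n)$ for some $n$. If not, there are $v_n=v_n(z_1)$ with
$|v_n|\le\rho$ and $\Phi_{g_n}(v_ne_1)\le\Phi_{g_n}(u^n)+1/n$. Put $f_n=f_{n,v_ne_1}$. By \eqref{penal} and Lemma
\ref{Lem-basic}(i),
\begin{equation}\label{contra}
 0\le\Phi_{f_n}(v_ne_1)\le C,\qquad\limsup_n\Phi_g(v_ne_1)\le\Phi_g(\ve\rho b_*).
\end{equation}
The function $d=|v_n+\rho s_n|\one_{\{|\psi_n'|>L\}}$ satisfies $0\le d\le\min(2\rho,f_n/L)$. By
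positivity, and by \eqref{mean} and \eqref{energy} for the payoff $d$, we have for $0<t\le T$
\[
 \frac CL\ge\Phi_d(v_ne_1)\ge\int_0^t\!\!\int P_s^{v_ne_1}d\;d\mu\,ds\ge t\|d\|_1-Ct^{\frac32}.
\]
In view of \eqref{osc},
\[
 \limsup_n\|(v_n+\rho s_n)\one_{Z_n^c}\|_1\le\frac C{Lt}+Ct^{\frac12}.
\]
Letting $L\to\infty$ and then $t\to0$, we get $v_n-(v_n\one_{Z_n}-\rho s_n)\to0$ in $L^1$. By \eqref{osc}, any
weak-star limit point $v$ of $(v_n)$ satisfies $|v|\le\ve\rho\one_D$. By \eqref{contra} and Lemma
\ref{Lem-cont}(b), $\Phi_g(ve_1)\le\Phi_g(\ve\rho b_*)$. This contradicts \eqref{gap} and proves the claim.

Finally, $|\Phi_f(u)|\le C\|f\|_2$ uniformly on $\U$. The strict inequality therefore persists
when $g_n$ is replaced by a function $g_0\in C_c^\infty(\R)$ close to it in $L^2$.
\end{proof}

From now on the payoff is $g_0(z_1)$, and we omit it from the notation. The constants
in the next two lemmas depend only on $T$, $\rho$ and $g_0$.

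\begin{lemma}\label{Lem-fast}
If $\sigma_i\ge s$ for all $i\ge2$, then $\Phi^\sigma(u)\ge I_\infty-C/s$ for all $u\in\U$.
\end{lemma}

\begin{proof}
Let $v=\E_\mu[u_1\,|\,z_1]$. The function $w=\Psi^u-\Psi^{ve_1}$ solves $w'=N^uw+f$ with
$f=(u_1-v)\partial_1\Psi^{ve_1}$, and $\E_\mu[f\,|\,z_1]=0$. By the Gaussian Poincar\'e inequality in the
variables $z_2,z_3,\dots$,
\[
 |(f,w)|\le\|f\|_2\,\|w-\E_\mu[w\,|\,z_1]\|_2\le s^{-1}\|f\|_2\|\nabla w\|_2 .
\]
Now \eqref{energy} and \eqref{graph} give $\|w(T)\|_2\le C/s$.
\end{proof}

\begin{lemma}\label{Lem-rates}
There is $C_0$ with the following property. For every $\sigma$ and every $u\in\U$ there is
$(d_i)\in\ell^1$ such that
\[
 \Big|\Phi^{\sigma(\theta)}(u)-\Phi^\sigma(u)-\sum_{i\ge2}\theta_id_i\Big|\le C_0\|\theta\|_{\ell^\infty}^2
\]
whenever $\theta_1=0$ and $\|\theta\|_{\ell^\infty}\le\frac12$. Here $\sigma(\theta)_i=(1+\theta_i)\sigma_i$, and $u$ is held fixed
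as a function of $z$.
\end{lemma}

\begin{proof}
Let $V$ be the Gaussian Sobolev space with norm
$\|\vf\|_V^2=\|\vf\|_2^2+\sum\sigma_i^2\|\partial_i\vf\|_2^2$. Replacing $\sigma$ by $\sigma(\theta)$ changes this norm by at most a
factor $2$. On $V$ define
\[
 \cE_\theta(\vf,\psi)=\sum_i\int\Big(\frac12(1+\theta_i)^2\sigma_i^2\,\partial_i\vf\,\partial_i\psi
 -(1+\theta_i)\sigma_iu_i\,\partial_i\vf\,\psi\Big)d\mu .
\]
Then
\[
 |(\cE_\theta-\cE_0)(\vf,\psi)|\le C\|\theta\|_{\ell^\infty}\|\vf\|_V\|\psi\|_V,\qquad
 \cE_0(\vf,\vf)\ge\tfrac14\|\vf\|_V^2-C\|\vf\|_2^2 .
\]
Let $\Psi_\theta$ be the integrated state for $\sigma(\theta)$ and $u$. By \eqref{energy}, $\|\Psi_\theta\|_{L^2(0,T;V)}\le C$.
The difference $w=\Psi_\theta-\Psi_0$ satisfies $w(0)=0$ and
\begin{equation}\label{weq}
 (w',\psi)+\cE_0(w,\psi)=-(\cE_\theta-\cE_0)(\Psi_\theta,\psi),\qquad\psi\in V .
\end{equation}
Taking $\psi=w$ gives $\|w\|_{L^2(0,T;V)}\le C\|\theta\|_{\ell^\infty}$.

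By Lions' theorem for coercive forms \cite[Theorem 10.9]{Br}, there is
$m\in L^2(0,T;V)\cap H^1(0,T;V')$ with $m(T)=1$ and $(m',\psi)=\cE_0(\psi,m)$ for all $\psi\in V$.
Testing with $m$ gives $\|m\|_{L^2(0,T;V)}\le C$. Taking $\psi=m$ in \eqref{weq}, we obtain
\[
 \Phi^{\sigma(\theta)}(u)-\Phi^\sigma(u)=(w(T),1)=-\int_0^T(\cE_\theta-\cE_0)(\Psi_\theta,m)\,dt .
\]
Replacing $\Psi_\theta$ by $\Psi_0$ and dropping the terms with $\theta_i^2$ causes an error of at most
$C\|\theta\|_{\ell^\infty}^2$. What remains is $\sum\theta_id_i$, where
\[
 d_i=-\int_0^T\!\!\int\big(\sigma_i^2\,\partial_i\Psi_0\,\partial_im-\sigma_iu_i\,\partial_i\Psi_0\,m\big)\,d\mu\,dt .
\]
The Cauchy--Schwarz inequality shows that $\sum|d_i|<\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm-counter}]
For $s>0$ let
\[
 I(s)=\inf\{\Phi^\sigma(u):\ u\in\U,\ \sigma_1=1,\ \sigma_i>s\text{ for all }i\ge2\}.
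\]
This is finite. By Lemma \ref{Lem-clock}, $I(s_0)<I_\infty$ for some $s_0>0$. By Lemma \ref{Lem-fast},
$I(s)\ge I_\infty-C/s$. It follows that there are $s_*>0$ and $\theta_*\in(0,\frac12]$ with
\begin{equation}\label{slope}
 I((1+\theta_*)s_*)>I(s_*)+C_0\theta_*^2 .
\end{equation}
Indeed, otherwise $I(2s)\le I(s)+nC_0(2^{1/n}-1)^2$ for all $s>0$ and $n\ge2$. Then
$I(2s)\le I(s)$, and hence $I(2^ks_0)\le I(s_0)<I_\infty$ for all $k$, which is impossible.

Put $a_*=s_*^2/2$. Let $(a_i)$ satisfy \eqref{rates} and let $\sigma_i=\sqrt{2a_i}$, so that
$\{\sigma_i:i\ge2\}$ is a dense subset of $(s_*,\infty)$. We claim that
\begin{equation}\label{inf}
 \inf_{u\in\U}\Phi^\sigma(u)=I(s_*).
\end{equation}
Let $(\hat\sigma,\hat u)$ be a competitor in the definition of $I(s_*)$. The controls
$\hat u^n=\sum_{i\le n}\E_\mu[\hat u_i\,|\,z_1,\dots,z_n]e_i$ are admissible and converge to $\hat u$ in $\LL^2$. By Lemma
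\ref{Lem-cont}(a), $\Phi^{\hat\sigma}(\hat u^n)\to\Phi^{\hat\sigma}(\hat u)$. For fixed $n$, the cost of $\hat u^n$ depends only on
$\hat\sigma_2,\dots,\hat\sigma_n$, and it does so continuously by Lemma \ref{Lem-rates}. Choose distinct
indices $i_2,\dots,i_n\ge2$ with $\sigma_{i_j}$ close to $\hat\sigma_j$. Move the $j$-th coordinate and the
$j$-th component of $\hat u^n$ to position $i_j$. This produces admissible controls whose
cost $\Phi^\sigma$ is arbitrarily close to $\Phi^{\hat\sigma}(\hat u^n)$, and \eqref{inf} follows.

Suppose that $u$ attains the infimum in \eqref{inf}, and let $(d_i)$ be given by Lemma
\ref{Lem-rates}. For each $i\ge2$ we can move $\sigma_i$ slightly in either direction without
leaving $(s_*,\infty)$. The cost cannot fall below $I(s_*)=\Phi^\sigma(u)$, so $d_i=0$. Now apply
Lemma \ref{Lem-rates} with $\theta_i=\theta_*$ for all $i\ge2$. We get
\[
 I((1+\theta_*)s_*)\le\Phi^{\sigma(\theta)}(u)\le I(s_*)+C_0\theta_*^2,
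\]
which contradicts \eqref{slope}.
\end{proof}

\section{Optimal control of stochastic equations}\label{Sec-SDE}

\begin{proof}[\bf Proof of Theorem \ref{Thm-SDE}]
By \cite[Theorem 2.12 and Remark 2.11(ii)]{BRZ}, under (H1) and (H1)$'$ the martingale
problem is well posed for each $u\in\U$, and $\E_{\mathbb P_x}\vf(X^u(t))=P_t^{Bu}\vf(x)$ $\nu$-a.e.\ for
$\vf\in\FC$. These test functions determine finite measures on $H$. Hence the law of
$X^u(t)$ under $\int\mathbb P_x\,\nu(dx)$ has the density $(P_t^{Bu})^*1\in L^2$ with respect to $\nu$. The
cost in $(P)$ therefore equals $\Phi_g(Bu)$ for every $g\in L^2$, and $(P)$ and $(P^*)$ have the
same solutions. In Theorem \ref{Thm-counter}, (H1) holds, $N$ is self-adjoint and $Q^{\frac12}D$ is
closable. These properties imply (H1)$'$ by \cite[Theorem 4.5]{BRZ}.
\end{proof}

For dissipative drifts, (K) can be verified for noises much smoother than
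\eqref{smooth} allows. We use coupling by change of measure, as Wang \cite{Wa} does for porous
media equations. The control acts on low modes only, as in \cite{HM}, and the number
of controlled modes grows along shrinking time intervals, as in the method of
Lebeau and Robbiano \cite{LeR}. For a recent use of null controllability to prove the
strong Feller property, see also \cite{LX}.

Let $V\subset H\subset V'$ be a Gelfand triple, $r\ge1$ and ${\rm Tr}\,Q<\infty$. Let $A:V\to V'$ be
hemicontinuous and dissipative, with
\[
 \la A(x),x\ra\le C(1+|x|^2)-c\|x\|_V^{r+1},\qquad\|A(x)\|_{V'}\le C(1+\|x\|_V^r)
\]
for some $c,C>0$. Then $dX=A(X)\,dt+Q^{\frac12}dW$ has a unique variational solution for
each initial point, and uniqueness in law holds \cite[Theorem 4.2.4 and Appendix
E]{LiR}. Denote its transition semigroup by $\pi_t$.

\begin{proposition}\label{Prop-couple}
Suppose that there are $\lambda_k>0$, $c_0>0$ and $\gamma\ge0$ with $\gamma(r-1)<r+1$ such that
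$q_k\ge c_0\lambda_k^{-\gamma}$ for all $k$ and
\begin{equation}\label{mono}
 \la A(x)-A(y),x-y\ra\le-c_0\Big(\sum_k\lambda_k(x_k-y_k)^2\Big)^{\frac{r+1}2},\qquad x,y\in V .
\end{equation}
Then there are $C,\ve,\alpha>0$, depending only on $c_0,r,\gamma$, such that
\begin{equation}\label{holder}
 |\pi_tf(x)-\pi_tf(y)|\le C|x-y|^\alpha,\qquad f\in\mathcal T,\quad t\ge C|x-y|^\ve .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\ve>0$ so small that $2\alpha:=2-\ve-2\gamma\frac{r-1+\ve}{r+1}>0$. For $x\ne y$ and $j\ge0$ put
\[
 \delta_j=2^{-j}|x-y|,\qquad K_j=\delta_j^{-\ve},\qquad t_0=0,\quad t_{j+1}=t_j+3/K_j .
\]
Then $t_j\le C|x-y|^\ve$. Define $\Lambda_j$ by $c_0(\Lambda_j\delta_j^2/8)^{\frac{r+1}2}=K_j\delta_j^2/8$, so that
$\Lambda_j=C\delta_j^{-2(r-1+\ve)/(r+1)}$. Let $\Pi_j$ be the orthogonal projection onto the closed
span of $\{e_k:\lambda_k\le\Lambda_j\}$.

Fix $n\ge1$. Let $X$ be the solution starting at $x$, and let $Y$ solve
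\[
 dY=(A(Y)+v)\,dt+Q^{\frac12}dW,\qquad Y(0)=y,
\]
where $v=-K_j\Pi_j(Y-X)$ on $[t_j,t_{j+1})$ for $j<n$, and $v=0$ after $t_n$. The added drift
is adapted, Lipschitz and dissipative, so \cite[Theorem 4.2.4]{LiR} applies. For
$w=Y-X$ the norm $|w|$ is nonincreasing, and on $[t_j,t_{j+1})$, $j<n$,
\[
 \frac12\frac d{dt}|w|^2\le-c_0\big(\Lambda_j|(1-\Pi_j)w|^2\big)^{\frac{r+1}2}-K_j|\Pi_jw|^2 .
\]
While $|w|\ge\delta_j/2$, one of $|\Pi_jw|^2$ and $|(1-\Pi_j)w|^2$ is at least $\delta_j^2/8$, and so
$\frac d{dt}|w|^2\le-K_j\delta_j^2/4$. By induction, $|w(t_j)|\le\delta_j$ for $j\le n$. Consequently, almost surely,
\[
 \int_0^\infty|Q^{-\frac12}v|^2dt\le\sum_j3K_jc_0^{-1}\Lambda_j^\gamma\delta_j^2
 \le C\sum_j\delta_j^{2\alpha}\le C|x-y|^{2\alpha}.
\]
By Girsanov's theorem there is a probability density $Z$ under which $Y$ solves the
uncontrolled equation, and $\E[Z\log Z]\le C|x-y|^{2\alpha}$. By Pinsker's inequality,
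$\E|Z-1|\le C|x-y|^\alpha$. For $t\ge\sup_jt_j$ we conclude that
\[
 |\pi_tf(y)-\pi_tf(x)|\le\E|Z-1|+\E|f(Y(t))-f(X(t))|
 \le C|x-y|^\alpha+{\rm Lip}(f)\,\delta_n .
\]
It remains to let $n\to\infty$.
\end{proof}

\begin{remark}\label{Rem-K}
Assume (H1), and suppose that the functions $P_tf$, $f\in\mathcal T$, have versions satisfying
\eqref{holder} on a fixed Borel set of full measure. Then (K) holds by Lemma \ref{Lem-equi},
because $\|R(P_tf-f)\|_1=\|\int_0^tP_s(R-1)f\,ds\|_1\le2t$.
\end{remark}

\section{Applications}\label{Sec-App}

In this section $B$ is weak-star continuous on $\U$; the main case is $B=Id$. By
Theorem \ref{Thm-SDE}, it suffices in each example to check (H1), (H1)$'$ and (K).

\subsection{Singular dissipative stochastic equations}
Let $F$ be m-dissipative and assume (A1) and (A2) of \cite[Section 5.1]{BRZ}, which come
from \cite{DR}. That is, $\tA\le-\omega<0$, $Q^{-1}$ is bounded, $\int_0^\infty e^{t\tA}Qe^{t\tA}dt$ has finite
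trace, $\nu(D(F))=1$,
\[
 \int_H\big(|x|^{12}+(1+|x|^4)|F(x)|^2\big)\,\nu(dx)<\infty,
\]
and $\nu$ is infinitesimally invariant for the test functions $E_h$, $h\in D(\tA)$.

\begin{theorem}
Under these assumptions, $(P)$ has a solution for every $g\in L^2$, and every solution
satisfies \eqref{first}.
\end{theorem}

\begin{proof}
Hypotheses (H1) and (H1)$'$ are verified in \cite[Section 5.1]{BRZ}. There $N$ is the
closure of the Kolmogorov operator on the span of the functions $E_h$, $h\in D(\tA)$. So
\eqref{expo} holds without (H0), and the proof of Theorem \ref{Thm-nondeg} gives (K).
\end{proof}

For $B=Id$ this removes both the additional assumption (A3) and the restriction
$g\in D(N)$ from \cite[Theorem 5.2]{BRZ}.

\subsection{Stochastic reaction-diffusion equations}
Let $H=L^2(0,1)$, let $\tA=\Delta$ be the Dirichlet Laplacian with $-\Delta e_k=\lambda_ke_k$, and let
$Q=(-\Delta)^{-\gamma}$. Let $F(x)=-p(x)$, where $p$ is an increasing polynomial of degree
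$d>1$, and let $\nu$ be the invariant measure.

\begin{theorem}
For every $\gamma\ge0$ and every $g\in L^2$, $(P)$ has a solution, and every solution
satisfies \eqref{first}.
\end{theorem}

For $B=Id$, \cite[Theorem 5.4]{BRZ} covers $\gamma=0$ and $g\in D(N)$, under an integrability
assumption on the logarithmic gradient of the density of $\nu$.

\begin{proof}
We use the following facts from \cite[Chapter 4]{DP} and \cite[Section 5.2]{BRZ}. Hypotheses
(H1) and (H1)$'$ hold, and $\nu(L^{2d}(0,1))=1$. For $x\in L^{2d}(0,1)$ the uncontrolled
equation has a mild solution $X$ with $p(X)\in L^2(0,t;H)$ a.s., and $\E f(X(t))$ is a version
of $P_tf(x)$.

If $\gamma<1$, then \eqref{smooth} holds with $\theta=\gamma/2$, and Theorem \ref{Thm-nondeg} gives (K).

Let $\gamma\ge1$, so that ${\rm Tr}\,Q<\infty$. Put $p_n(s)=p((-n)\vee s\wedge n)$. The drift $\Delta x-p_n(x)$
satisfies the assumptions of Proposition \ref{Prop-couple} with $V=H_0^1(0,1)$, $r=1$ and $c_0=1$.
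So \eqref{holder} holds for the corresponding solutions $X_n$, uniformly in $n$. Since $p_n$ is
nondecreasing, for $x\in L^{2d}(0,1)$ we have
\[
 |X(t)-X_n(t)|\le\int_0^t|p(X)-p_n(X)|\,ds\to0\quad\text{a.s.}
\]
Thus \eqref{holder} passes to the limit on $L^{2d}(0,1)$, and Remark \ref{Rem-K} gives (K).
\end{proof}

\subsection{Stochastic porous media equations}
Let $\mathcal O\subset\R^d$ be bounded and open, $H=H^{-1}(\mathcal O)$, $\tA=0$ and $F(x)=\Delta\beta(x)$, with
Dirichlet boundary conditions. Let $\{e_k\}$ be an eigenbasis of $-\Delta$, normalized in $H$,
with eigenvalues $\lambda_k$. As in \cite{BBDR} and \cite[Section 5.3]{BRZ}, assume that
$\sum_kq_k\sup_{\mathcal O}|e_k|^2<\infty$, that $\beta\in C^1(\R)$ with $\beta(0)=0$, and that
\[
 \kappa_0|s|^{r-1}\le\beta'(s)\le\kappa_1|s|^{r-1}+C_1
\]
for some $r>1$ and $\kappa_0,\kappa_1,C_1>0$. Let $\nu$ be an infinitesimally invariant probability
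measure concentrated on $D(F)=\{x\in L^2(\mathcal O):\beta(x)\in H_0^1(\mathcal O)\}$, with $F\in\LL^2$.

\begin{theorem}
Suppose in addition that $q_k\ge c\lambda_k^{-\gamma}$ for some $c>0$ and $0\le\gamma<\frac{r+1}{r-1}$. Then
$(P)$ has a solution for every $g\in L^2$, and every solution satisfies \eqref{first}.
\end{theorem}

In \cite{BRZ} this equation is treated only under (H2), which excludes $B=Id$. On a cube,
the choice $q_k=\lambda_k^{-\gamma}$ meets all our assumptions when
$1+\frac d2<\gamma<\frac{r+1}{r-1}$. For $r=2$ this range is nonempty in dimensions $d\le3$.

\begin{proof}
Hypothesis (H1) is verified in \cite[Section 5.3]{BRZ}. Together with ${\rm Tr}\,Q<\infty$ and
$F\in\LL^2$, it implies (H1)$'$ by \cite[Theorem 4.1]{BRZ}.

The drift $A(x)=\Delta\beta(x)$ fits the variational framework with $V=L^{r+1}(\mathcal O)$
\cite[Example 4.1.11]{LiR}. Moreover,
\[
 \la A(x)-A(y),x-y\ra=-\int_{\mathcal O}(\beta(x)-\beta(y))(x-y)\,d\xi
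 \le-c\|x-y\|_V^{r+1}\le-c'\|x-y\|_{L^2(\mathcal O)}^{r+1}.
\]
Since $\|x\|_{L^2(\mathcal O)}^2=\sum\lambda_kx_k^2$, this is \eqref{mono}. So \eqref{holder} holds for $\pi_t$.

It remains to identify $\pi_t$ with $P_t$. Taking $y=0$ above gives
$c\|x\|_V^{r+1}\le|F(x)||x|$, which is $\nu$-integrable. By invariance of $\nu$, for $\nu$-a.e.\ $x$ the
martingale solution with $u=0$ satisfies
\[
 \E_{\mathbb P_x}\int_0^t\big(|F(X)|^2+\|X\|_V^{r+1}\big)\,ds<\infty,\qquad t>0 .
\]
By L\'evy's characterization, the processes
$q_k^{-\frac12}\big(X_k(t)-x_k-\int_0^t\la F(X),e_k\ra\,ds\big)$ are independent Brownian motions. Hence $X$
is a variational solution. Uniqueness in law gives $P_tf=\pi_tf$ $\nu$-a.e.\ for $f\in\mathcal T$, and
Remark \ref{Rem-K} gives (K).
\end{proof}

\end{document}
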